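\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Uc}{\mathcal U}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\VO}{VO}
\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\VD}{VD}
\DeclareMathOperator{\GL}{GL}
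\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Quantum symmetries of coset graphs]{Quantum symmetries of coset graphs and of affine distance-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42 (Primary); 05E30, 05C25, 94B05 (Secondary)}
\keywords{quantum automorphism group, distance-transitive graph, coset graph, anticommutative twist}

\begin{abstract}
We determine which linear codes of minimum distance at least five and without zero coordinates have a coset graph with quantum symmetry: they are exactly the binary codes with a repeated coordinate. We also classify the primitive distance-transitive graphs of affine type and diameter at least three that have quantum symmetry. Only Hamming graphs and graphs derived from the cube occur. Finally, we show that affine polar graphs have no quantum symmetry over any field with more than two elements.
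\end{abstract}

\maketitle

\section*{Introduction}

A \emph{quantum automorphism} of a finite graph is a matrix of projections which behaves like a permutation matrix and commutes with the adjacency matrix. Such matrices define the quantum automorphism group of the graph \cite{Bic03,Ban05}. The graph has \emph{quantum symmetry} if their entries need not commute. These notions are used in the theory of compact quantum groups \cite{BB07,BBC07}, in the study of non-local games \cite{LMR20}, and in counting graph homomorphisms \cite{MR20}.

We are interested in distance-transitive graphs, whose quantum symmetries were first studied systematically by Schmidt \cite{Sch20a}. Many of the known examples with quantum symmetry are Cayley graphs of vector spaces: cubes \cite{BBC07}, folded and halved cubes \cite{Sch20b,Gro21}, Hamming graphs \cite{Sch20a,Gro21}, and binary affine polar graphs \cite{SY25}. Our aim is to find out whether there are more examples of this kind. We give a complete answer for two classes. The first consists of the coset graphs of linear codes of minimum distance at least five without zero coordinates, where no symmetry of the code is assumed (Theorem~\ref{T.codes}). The second consists of the primitive distance-transitive graphs of affine type and diameter at least three (Theorem~\ref{T.affine}).

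The argument has three parts. In Section~\ref{sec.cliques}, we give a spectral condition under which a quantum automorphism also acts on a family of cliques. In Section~\ref{sec.lines}, we apply it to the affine lines of a Cayley graph, which settles all our graphs over fields with at least three elements. The third part deals with the field $\F_2$. Forms graphs are treated in Section~\ref{sec.binary}. Codes are treated in Section~\ref{sec.twist}, by lifting a quantum automorphism to the cube and undoing an anticommutative twist.

Table~\ref{t.summary} lists the graphs, the answer for each of them, and the place where it is obtained. The notation is explained in Section~\ref{secc.graphs}.

\begin{table}[ht]
\small
\begin{tabular}{lll}
\hline
Graph & Quantum symmetry & Reference\\
\hline
Hamming graph $H(D,q)$, $q\ge3$ & iff $q\ge4$ & \cite{Sch20a}\\
halved, folded, folded halved cube & yes & \cite{Sch20b,Gro21}, \ref{L.disjoint}\\
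$\VO^\pm_{2m}(2)$ & yes & \cite{SY25}\\
$\VO^\pm_{2m}(q)$ and $\VD_5(q)$, $q\ge3$ & no & \ref{C.large}\\
$\Bil_q(m,n)$ & iff $q=m=n=2$ & \ref{C.large}, \ref{P.diam3}, \ref{P.latin}\\
$\Alt_q(n)$ & iff $q=2$, $n=4$ & \ref{C.large}, \ref{P.alt}\\
$\Her_q(n)$ & iff $q=n=2$ & \ref{C.large}, \ref{P.diam3}\\
$\VE_6(q)$ & no & \ref{C.large}, \ref{P.diam3}\\
code as in Theorem~\ref{T.codes}, $q\ge3$ & no & \ref{C.codes}\\
code as in Theorem~\ref{T.codes}, $q=2$ & iff a coordinate repeats & \ref{L.disjoint}, \ref{P.bincodes}\\
\hline
\end{tabular}
\medskip
\caption{Quantum symmetry of the graphs considered here}
\label{t.summary}
\end{table}

\section{Preliminaries}

\subsection{Quantum automorphisms}

Let $\Gamma$ be a finite connected simple graph with vertex set $X$. We write $\sim$ for adjacency, $d$ for the distance, and $A$ for the adjacency matrix. The graph induced on the neighbours of $x$ is the \emph{local graph} at $x$. Its adjacency matrix is denoted by $A_x$.

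A \emph{magic unitary} indexed by $X$ is a matrix $u=(u_{xx'})_{x,x'\in X}$ of projections in a unital C*-algebra, whose rows and columns all sum to $1$. Distinct entries of a row, or of a column, are then orthogonal. We denote by $\Ac$ the C*-algebra generated by the entries. An element $b$ commutes with the row $x$ of $u$ if and only if
\begin{equation}\label{eq.sandwich}
u_{xx'}\,b\,u_{xx''}=0\qquad\text{for all }x'\ne x''.
\end{equation}

We call $u$ a \emph{quantum automorphism} of $\Gamma$ if $uA=Au$. In this case the transpose $u^t=u^*$ is a quantum automorphism as well. The graph has \emph{no quantum symmetry} if $\Ac$ is commutative for every quantum automorphism.

\begin{prop}[\cite{Sch20b}]\label{P.disjoint}
A graph with two non-trivial automorphisms of disjoint supports has quantum symmetry.
\end{prop}

\subsection{Intertwiners}

Consider magic unitaries over a common C*-algebra. Their tensor product is defined by $(u\otimes v)_{(x,y),(x',y')}=u_{xx'}v_{yy'}$. A scalar matrix $T$ is an \emph{intertwiner} between two such tensor products $s,s'$ if $sT=Ts'$. Intertwiners are closed under linear combinations, compositions, tensor products and adjoints. For a single magic unitary, they include the linear maps associated with all non-crossing partitions, see e.g.\ \cite{Gro21}.

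An intertwiner $M$ between two magic unitaries, $uM=Mv$, will be called an \emph{invariant matrix}. A relation is invariant if its $0$--$1$ matrix is. The next two lemmas are standard, cf.\ \cite{Ban05,LMR20}.

\begin{lem}\label{L.inv}
A matrix $M$ is invariant if and only if $u_{xx'}v_{yy'}=0$ whenever $M_{xy}\ne M_{x'y'}$. In particular, transposes, level sets and entrywise products of invariant matrices are invariant.
\end{lem}
\begin{proof}
Multiply $(uM)_{xy'}=(Mv)_{xy'}$ by $u_{xx'}$ from the left and by $v_{yy'}$ from the right. We get $(M_{x'y'}-M_{xy})u_{xx'}v_{yy'}=0$. Summing these equations over $x'$ and $y$ gives the converse.
\end{proof}

Taking supports of matrix powers, we see that the distance relations of $\Gamma$ are invariant under every quantum automorphism. For the same reason, the equivalence relation generated by an invariant relation is invariant.

\begin{lem}\label{L.quot}
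Consider an invariant equivalence relation on $X$. For classes $C\ni x$ and $C'\ni x'$, we have
$$w_{CC'}:=\sum_{y'\in C'}u_{xy'}=\sum_{y\in C}u_{yx'}.$$
This defines a magic unitary indexed by the classes, and the membership relation is invariant.
\end{lem}
\begin{proof}
The equality is the invariance of the relation. Its left side does not depend on the choice of $x'$ and its right side does not depend on the choice of $x$. The rest is immediate.
\end{proof}

\subsection{Cayley graphs}

Let $V$ be a finite-dimensional vector space over $\F_q$. A \emph{cone} is a spanning subset $S\subseteq V\setminus\{0\}$ closed under non-zero scalar multiples. Its \emph{points} are the subspaces $\langle a\rangle$, $a\in S$. In the graph $\Cay(V,S)$, vectors $x,y$ are adjacent if $x-y\in S$. The cliques $x+\langle a\rangle$, $a\in S$, are called \emph{lines}. Cosets of the same subspace are called \emph{parallel}.

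For $q=2$, we use the Fourier transform as in \cite{BBC07,Gro21}. Given a character $\chi\colon V\to\{\pm1\}$, we put
$$U_\chi(x):=\sum_{x'}\chi(x')u_{xx'}=\sum_\psi\psi(x)\,\hat u_{\psi\chi}.$$
Here $\hat u$ is the matrix $u$ written in the basis of characters. For fixed $x$, the map $\chi\mapsto U_\chi(x)$ is a unitary representation of the dual group. The elements $U_\chi(x)$ generate $\Ac$.

\subsection{The graphs}\label{secc.graphs}

We refer to \cite{BCN89,BVM22} for the following Cayley graphs.
\begin{itemize}
\item The \emph{coset graph} of a linear code $C\subseteq\F_q^k$ has $V=\F_q^k/C$. The cone consists of the classes of the words of weight one.
\item The \emph{bilinear forms graph} $\Bil_q(m,n)$, $2\le m\le n$, has $V=\F_q^m\otimes\F_q^n$. The cone consists of the matrices of rank one.
\item The \emph{alternating forms graph} $\Alt_q(n)$, $n\ge4$, has $V=\Lambda^2\F_q^n$. The cone consists of the non-zero elements $a\wedge b$.
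\item The \emph{Hermitian forms graph} $\Her_q(n)$, $n\ge2$, is defined on the Hermitian $n\times n$ matrices over $\F_{q^2}$. The cone consists of those of rank one.
\item The \emph{affine polar graph} $\VO^\pm_{2m}(q)$, $m\ge2$, has $V=\F_q^{2m}$. The cone consists of the non-zero singular vectors of a non-degenerate quadratic form of type $\pm$.
\item The \emph{affine half-spin graph} $\VD_5(q)$ and the \emph{affine $E_6$ graph} $\VE_6(q)$ are given by the cones over the half-spin variety in $\F_q^{16}$ and over the variety $E_{6,1}$ in $\F_q^{27}$.
\end{itemize}
We have $\Bil_q(2,2)=\VO_4^+(q)$, $\Alt_q(4)=\VO_6^+(q)$ and $\Her_q(2)=\VO_4^-(q)$.

\section{The problem and the main results}

By Tannaka--Krein duality, the intertwiners of the quantum automorphism group of $\Gamma$ are generated by $A$ and the non-crossing partitions \cite{Ban05,MR20}. So $\Gamma$ has no quantum symmetry exactly when the crossing can be produced from these generators by the category operations. We study the following instance of this question.

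\begin{prob}
Determine the coset graphs and the primitive distance-transitive graphs of affine type that have quantum symmetry.
\end{prob}

Here a distance-transitive graph is \emph{primitive of affine type} if it admits a distance-transitive group of automorphisms which is primitive on the vertices and has a regular elementary abelian normal subgroup. These graphs were classified in a series of papers by several authors.

\begin{thm}[see \cite{vB07}]\label{T.vB}
A primitive distance-transitive graph of affine type, with diameter and valency at least three, is one of the following.
\begin{enumerate}
\item A Hamming graph, a halved cube, a folded cube, or a folded halved cube.
\item A bilinear, alternating or Hermitian forms graph, or an affine $E_6$ graph.
\item The coset graph of the extended ternary Golay code, of the perfect binary Golay code, or of the truncated binary Golay code, or the distance-two graph of one of the last two.
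\end{enumerate}
\end{thm}

Let us recall what is known about quantum symmetry here. The quantum automorphism group of the cube was found by Banica, Bichon and Collins \cite{BBC07}. Schmidt treated the folded cubes of odd dimension \cite{Sch20b} and proved that $H(D,q)$, $q\ge3$, has quantum symmetry if and only if $q\ge4$ \cite{Sch20a}. Gromada computed the quantum automorphism groups of halved cubes, folded cubes and Hamming graphs \cite{Gro21}. In terms of codes, the Hamming graphs and the folded cubes come from the zero code and the binary repetition code. Schmidt and Yamashita \cite{SY25} showed that the quantum automorphism groups of $\VO^\pm_{2m}(2)$ are monoidally equivalent to projective orthogonal and symplectic groups. They are thus infinite, and these graphs have quantum symmetry. We know of no published treatment of general codes or of the families in item~(2).

Our results are as follows.

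\begin{thm}\label{T.codes}
Let $C\subseteq\F_q^k$ be a linear code with no identically zero coordinate. Suppose that its minimum distance is at least five, or that $q$ is odd and the minimum distance is at least four. Then the coset graph of $C$ has quantum symmetry if and only if $q=2$ and two coordinates agree on all words of $C$.
\end{thm}

\begin{thm}\label{T.forms}
Among the graphs $\Bil_q(m,n)$, $\Alt_q(n)$, $\Her_q(n)$, $\VO^\pm_{2m}(q)$ and $\VE_6(q)$, exactly those isomorphic to some $\VO^\pm_{2m}(2)$ have quantum symmetry.
\end{thm}

\begin{thm}\label{T.affine}
A primitive distance-transitive graph of affine type, with diameter and valency at least three, has quantum symmetry if and only if it is a Hamming graph $H(D,q)$ with $q\ge4$, a halved cube, a folded cube, or a folded halved cube.
\end{thm}

The proofs are completed in Section~\ref{sec.concl}.

\section{Acting on cliques}\label{sec.cliques}

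An automorphism of a graph permutes its cliques. For quantum automorphisms this is not automatic, since the entries that one would multiply need not commute.

\begin{defn}
Let $\Kc$ be a family of subsets of $X$. A quantum automorphism $u$ \emph{acts on} $\Kc$ if there is a magic unitary $v$ over $\Ac$, indexed by $\Kc$, such that the incidence matrix $N\in\{0,1\}^{\Kc\times X}$ is invariant.
\end{defn}

\subsection{Constructing the action}

\begin{lem}\label{L.act}
Let $\Kc$ consist of sets of size $k$. Suppose that the following holds for every quantum automorphism $u$ and every $K\in\Kc$. The projections $p_{x'}:=\sum_{x\in K}u_{xx'}$ commute, and for every character $\lambda$ of the algebra they generate, the set $\{x'\mid\lambda(p_{x'})=1\}$ belongs to $\Kc$. Then every quantum automorphism acts on $\Kc$.
\end{lem}
\begin{proof}
Put $v_{KK'}:=\prod_{x'\in K'}p_{x'}$. Evaluating at characters, we find
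$$\sum_{K'}v_{KK'}=1,\qquad\sum_{K'\ni x'}v_{KK'}=p_{x'}.$$
The second equation says that $vN=Nu$. Moreover, $v_{KK'}$ is the spectral projection of $\sum_{x\in K,\,x'\in K'}u_{xx'}$ for the value $k$. Hence the same construction applied to $u^t$ gives $v^t$, and the columns of $v$ also sum to $1$.
\end{proof}

For $\theta\in\R$, let $\Uc_\theta$ be the space of functions $f$ on $X\times X$ which are supported on adjacent pairs and satisfy
$$f(x,\cdot)\in\ran(A_x-\theta)\quad\text{and}\quad f(\cdot,x)\in\ran(A_x-\theta)\qquad\text{for all }x\in X.$$
For $K\subseteq X$, let $f_K$ be the indicator function of the ordered pairs of distinct elements of $K$.

\begin{prop}\label{P.cliques}
Suppose that every $f\in\Uc_\theta$ is symmetric, that is, $f(x,y)=f(y,x)$. Fix $k\ge2$ and let $\Kc$ be the family of all cliques $K$ of size $k$ with $f_K\in\Uc_\theta$. Then every quantum automorphism acts on $\Kc$.
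\end{prop}
\begin{proof}
Let $D$ be the projection of $\C^X\otimes\C^X$ onto the functions supported on adjacent pairs. It commutes with $u\otimes u$ by Lemma~\ref{L.inv}. We have
$$\Uc_\theta=\ran\bigl(D(I\otimes A-\theta)D\bigr)\cap\ran\bigl(D(A\otimes I-\theta)D\bigr).$$
The scalar matrices commuting with $u\otimes u$ form a finite-dimensional $*$-algebra. Therefore this algebra contains the orthogonal projection onto $\Uc_\theta$, which is a real symmetric matrix. It follows that, for $K\in\Kc$, the function
$$F(x',y'):=\sum_{x,y}f_K(x,y)\,u_{xx'}u_{yy'}$$
lies in $\Uc_\theta\otimes\Ac$. It vanishes for $x'=y'$ and equals $p_{x'}p_{y'}$ otherwise. Since $F$ is symmetric, the $p_{x'}$ commute.

Let $\lambda$ be a character and $K':=\{x'\mid\lambda(p_{x'})=1\}$. From $\sum_{x'}p_{x'}=k$ we get $|K'|=k$. Also $f_{K'}=\lambda\circ F\in\Uc_\theta$, so $K'\in\Kc$. Now Lemma~\ref{L.act} applies.
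\end{proof}

\subsection{Parallel classes}

\begin{prop}\label{P.parallel}
Let $\Dc$ be a family of subspaces of $V$ of equal dimension with pairwise zero intersections, and let $\Kc$ be the family of their cosets. Suppose there is a non-empty family $\Fc$ of subspaces, each a sum of members of $\Dc$, such that
\begin{enumerate}
\item any two distinct members of $\Fc$ span $V$,
\item for every $H\in\Fc$, the members of $\Fc\setminus\{H\}$ have zero intersection.
\end{enumerate}
If a quantum automorphism of $\Cay(V,S)$ acts on $\Kc$ and parallelism is invariant, then $\Ac$ is commutative.
\end{prop}
\begin{proof}
We begin with the argument used in \cite{Sch20a} for graphs of girth five. Let $x\in K$ and $K'\ne K''$. Then
$$0=v_{KK'}v_{KK''}=\sum_{x'}v_{KK'}u_{xx'}v_{KK''}.$$
Only $x'\in K'\cap K''$ can contribute, and there is at most one such $x'$. So all terms vanish, and $u_{xx'}$ commutes with the row $K$ of $v$.

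Lemma~\ref{L.quot} gives a magic unitary $w$ indexed by $\Dc$. For any $x$, the entry $w_{DD'}$ is a sum of entries in the row $x+D$ of $v$. Hence $w_{DD'}$ is central in $\Ac$. Passing to an irreducible representation of $\Ac$, we may assume that $w$ is the matrix of a permutation $D\mapsto D'$. Then
$$\sum_{y\in x+D}u_{yx'}=v_{x+D,\,x'+D'}=\sum_{y'\in x'+D'}u_{xy'}.$$
Let $\Pi_H$ denote averaging over the cosets of a subspace $H$. We have shown $\Pi_Du=u\Pi_{D'}$. As $\Pi_{H_1}\Pi_{H_2}=\Pi_{H_1+H_2}$, every $H\in\Fc$ satisfies $\Pi_Hu=u\Pi_{H'}$ for some subspace $H'$.

Let $\Ac_H$ be generated by the entries $(\Pi_Hu)_{xx'}=(u\Pi_{H'})_{xx'}$. Such an entry depends on $x$ only through $x+H$, and it lies in the span of the row $x$ of $u$. By (1), cosets of distinct $H_1,H_2\in\Fc$ always meet. Since entries of one row commute, $\Ac_{H_1}$ commutes with $\Ac_{H_2}$.

Finally, $(\Pi_Hu)_{xx'}$ is a positive multiple of $\sum_{y\in x+H}u_{yx'}$. By (2), the product of these elements over all members of $\Fc$ except one is a positive multiple of $u_{xx'}$. Thus each $\Ac_H$ commutes with a generating set of $\Ac$, and the algebras $\Ac_H$ together generate $\Ac$.
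\end{proof}

\section{Acting on lines}\label{sec.lines}

\subsection{A general criterion}

Two disjoint lines of $\Cay(V,S)$ are called \emph{matched} if every vertex of either line has exactly one neighbour on the other.

\begin{defn}\label{D.adm}
A cone $S$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] If $a,b\in S$ are independent and $a+b\in S$, then $\langle a,b\rangle\subseteq S\cup\{0\}$. We then call $\langle a\rangle$ and $\langle b\rangle$ \emph{collinear}. This defines a graph $\Delta$ on the points of $S$.
\item[(A2)] The number $-1$ is not an eigenvalue of $\Delta$.
\item[(A3)] For every $a\in S$, the vectors $b\in S$ with $a+b\notin S\cup\{0\}$ span $V$.
\item[(A4)] Two matched lines are parallel if and only if no vertex is adjacent to all vertices of both.
\end{enumerate}
\end{defn}

\begin{thm}\label{T.lines}
Let $S$ be admissible. If $q\ge3$, then $\Cay(V,S)$ has no quantum symmetry. The same holds for $q=2$, provided that in every quantum automorphism the rows of adjacent vertices commute.
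\end{thm}
\begin{proof}
First we show that every quantum automorphism acts on the lines. For $q=2$, lines are edges. The projections $p_{x'}$ of Lemma~\ref{L.act} then commute by assumption, sum to $2$, and satisfy $p_{x'}p_{y'}=0$ for distinct non-adjacent $x',y'$. So that lemma applies.

Let $q\ge3$. By (A1), we have $A_0+I=(A_\Delta+I)\otimes J_{q-1}$, where $A_\Delta$ is the adjacency matrix of $\Delta$ and $J_{q-1}$ is the all-one matrix. By (A2), $\ran(A_x+I)$ consists of the functions that are constant on $K\setminus\{x\}$ for every line $K\ni x$. If $f\in\Uc_{-1}$ and $x,y,z$ are distinct vertices of a line, then
$$f(x,y)=f(x,z)=f(y,z)=f(y,x).$$
A clique $K$ satisfies $f_K\in\Uc_{-1}$ exactly when it contains the line through any two of its vertices. So Proposition~\ref{P.cliques} with $k=q$ gives the action on lines.

Next we show that parallelism is invariant. Let $N_j$ be the $0$--$1$ matrix of the level set $\{NA=j\}$. Lines $K,L$ are matched if and only if
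$$(NN^t)_{KL}=0,\qquad(N_1N^t)_{KL}=(N_1N^t)_{LK}=q.$$
By (A4), matched lines are parallel if and only if $(N_qN_q^t)_{KL}=0$. Hence the relation ``matched and parallel'' is invariant. By (A1), it relates a line $K=x+\langle a\rangle$ to $K+b$ whenever $b\in S$ and $a+b\notin S\cup\{0\}$. By (A3), it generates parallelism.

We now apply Proposition~\ref{P.parallel}, taking for $\Fc$ the hyperplanes spanned by subsets of $S$. Condition (1) is clear. For (2), let $H\in\Fc$ and $z\ne0$. By (A3), at least two points of $S$ lie outside $H$. So we can complete a basis of $H$ contained in $S$ by a vector $b\in S$ with $z\notin\langle b\rangle$. Then some coordinate hyperplane of this basis, other than $H$, avoids $z$.
\end{proof}

\subsection{Caps and codes}

\begin{lem}\label{L.cap}
Suppose that no $2$-dimensional subspace contains three points of $S$, that no $3$-dimensional subspace contains $q+2$ points of $S$, and that $S$ still spans $V$ after any one point is removed. Then $S$ is admissible.
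\end{lem}
\begin{proof}
There are no collinear points, so (A1)--(A3) hold and no vertex is adjacent to all vertices of a line. It remains to see that matched lines are parallel. Suppose that $\langle a\rangle$ and $b+\langle a'\rangle$ are matched and not parallel. Being disjoint, they have $a,a',b$ independent. The $q$ edges between them give $q$ distinct points $\langle b+ta'-sa\rangle$ of $S$. With $\langle a\rangle$ and $\langle a'\rangle$, we get $q+2$ points in $\langle a,a',b\rangle$, a contradiction.
\end{proof}

\begin{cor}\label{C.codes}
Theorem~\ref{T.codes} holds for $q\ge3$.
\end{cor}
\begin{proof}
Any three points of $S$ are independent, since the minimum distance is at least four. Each point lies in the span of the others, since no coordinate vanishes on $C$. If the minimum distance is at least five, a $3$-dimensional subspace contains at most three points.

Suppose that $q$ is odd. A set of $q+2$ points in a projective plane of order $q$, no three on a line, meets every line in $0$ or $2$ points. The lines through an outside point would split it into pairs, which is impossible as $q+2$ is odd. In both cases, Lemma~\ref{L.cap} and Theorem~\ref{T.lines} apply.
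\end{proof}

\subsection{Quadratic cones}

The following definition is a version of the first two Mazzocca--Melone axioms, see \cite{SVM17}.

\begin{defn}
A cone $S$ is \emph{quadratic} if there is a family $\Xi$ of subspaces of dimension at least three such that
\begin{enumerate}
\item[(Q1)] for each $\xi\in\Xi$, the set $S\cap\xi$ consists of the non-zero singular vectors of a quadratic form $Q$ on $\xi$ whose polar form $B$ is non-degenerate,
\item[(Q2)] any two elements of $S$ lie in a member of $\Xi$,
\item[(Q3)] two distinct members of $\Xi$ intersect in a subset of $S\cup\{0\}$.
\end{enumerate}
\end{defn}

Let $c$ be at distance two from $0$. Then $c$ lies in a unique $\xi\in\Xi$, and $\xi$ contains every common neighbour $z$ of $0$ and $c$. To see this, apply (Q2) to $z$ and $c-z$, and then use (Q3).

\begin{lem}\label{L.quad}
Every quadratic cone satisfies \textup{(A1)}, \textup{(A3)} and \textup{(A4)}.
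\end{lem}
\begin{proof}
(A1) follows from (Q1) and (Q2).

For (A3), it suffices by (Q2) to span every $\xi\in\Xi$ containing $a$. Choose a singular $b\in\xi$ with $B(a,b)=1$. For $x\in\langle a,b\rangle^\perp$, the vector $b_x:=b+x-Q(x)a$ is singular and not orthogonal to $a$. We have $b_x+b_y-b_{x+y}-b=B(x,y)a$, and $B$ is non-zero on $\langle a,b\rangle^\perp$. So the vectors $b_x$ span $\xi$.

For (A4), we may take the matched lines to be $K=\langle a\rangle$ and $L=b+\langle a'\rangle$, where $0\sim b$ and $a\sim c:=b+a'$. Then $d(0,c)=2$, and $a,b$ are common neighbours of $0$ and $c$. So $a,b,a'$ lie in the member $\xi$ containing $c$. There we have
$$Q(b+ta'-sa)=tB(a',b)-sB(a,b)-stB(a,a').$$
Since $0\not\sim c$ and $a\not\sim b$, both $B(a',b)$ and $B(a,b)$ are non-zero. If $B(a,a')\ne0$, the vertex $sa$ with $s=B(a',b)/B(a,a')$ has no neighbour on $L$. Hence $B(a,a')=0$, and $s=t=1$ gives $\beta:=B(a,b)=B(a',b)$.

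If $K$ and $L$ are parallel, then $a'=a$. A vertex $z$ adjacent to all vertices of both would lie in $\xi$ and satisfy $B(z,a)=0=B(z-b,a)$. This contradicts $\beta\ne0$.

Otherwise $a,a',b$ are independent, so there is $z\in\xi$ with
$$B(z,a)=B(z,b)=0,\qquad B(z,a')=\beta.$$
Adding $\lambda(a'-a)$ to $z$ preserves these equations and adds $\lambda\beta$ to $Q(z)$. So we may assume $Q(z)=0$. Then $Q(z-sa)=0$ and $Q(z-b-ta')=0$ for all $s,t$. The values $B(z,a')$ and $B(z,a)$ show that $z\notin K$ and $z\notin L$. Thus $z$ is adjacent to all vertices of both lines.
\end{proof}

\begin{cor}\label{C.large}
The cones defining $\Bil_q(m,n)$, $\Alt_q(n)$, $\Her_q(n)$, $\VO^\pm_{2m}(q)$, $\VD_5(q)$ and $\VE_6(q)$ are quadratic and admissible. For $q\ge3$, these graphs have no quantum symmetry.
\end{cor}
\begin{proof}
For bilinear forms, let $\Xi$ consist of the tensor products of two $2$-dimensional subspaces, with the determinant. For alternating forms, take the exterior squares of the $4$-dimensional subspaces, with the Pfaffian. For Hermitian forms, take the spaces of matrices with columns in a given $2$-dimensional subspace, with the determinant. In these cases (Q1) and (Q2) are clear, and (Q3) holds because an element with $Q\ne0$ determines the subspaces involved. For affine polar graphs, take $\Xi=\{V\}$. For the last two families, the axioms are verified in \cite[Section~7]{SVM17}, with hyperbolic quadratic spaces of dimension $8$ and $10$.

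It remains to check (A2). The graph $\Delta$ has no edges for Hermitian forms. For bilinear forms, it is an $r\times s$ grid with $r,s\ge3$, whose eigenvalues are $r+s-2$, $r-2$, $s-2$ and $-2$. In all other cases it is a connected, non-complete strongly regular graph \cite{BVM22}. If its parameters are $(v,k,\lambda,\mu)$, then its non-principal eigenvalues satisfy $(\theta_1+1)(\theta_2+1)=\lambda+1-k\ne0$.
\end{proof}

\section{Forms over the field with two elements}\label{sec.binary}

In this section $q=2$. The local graphs are then isomorphic to $\Delta$.

\subsection{Using a vertex at distance three}

We study the products in \eqref{eq.sandwich} directly, as Schmidt does in \cite[Section~3]{Sch20a}. Property (ii) below is a form of one of his lemmas. Modules attached to two base vertices are also used in \cite{Mar26}, for circulant graphs of prime order.

We need some standard facts about $\VE_6(2)$, see \cite[Section~10.8]{BCN89}, \cite{BVM22} and \cite[Section~4.10]{Wil09}. Its vertices are the Hermitian $3\times3$ matrices over the split octonions, and $d(x,y)=3$ if and only if $\det(x-y)\ne0$. The matrices supported in the upper left $2\times2$ corner form a member of $\Xi$, with $Q$ the $2\times2$ determinant. The group $E_6(2)$ is transitive on ordered pairs of distinct non-collinear points. The graph $\Delta$ has eigenvalues $4590$, $495$, $-9$. Its local graph is the $2$-clique extension of the half-spin graph, and the latter has eigenvalues $310$, $55$, $-5$.

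\begin{prop}\label{P.diam3}
The graphs $\Bil_2(m,n)$ with $m\ge3$, $\Her_2(n)$ with $n\ge3$, and $\VE_6(2)$ have no quantum symmetry.
\end{prop}
\begin{proof}
Fix $x$ and $x'\ne x''$, and put $\Phi_{yy'}:=u_{xx'}u_{yy'}u_{xx''}$. By Theorem~\ref{T.lines}, it suffices to show that $\Phi_{yy'}=0$ for $y\sim x$. Let $W$ be the span of the functions $y'\mapsto\lambda(\Phi_{yy'})$, where $y\sim x$ and $\lambda$ is a linear functional on $\Ac$. We must prove $W=0$.

The matrix $\Phi$ commutes with all invariant matrices, and $\Phi_{yy'}=0$ unless $d(x,y)=d(x',y')=d(x'',y')$. Let $\Omega$ be the set of common neighbours of $x'$ and $x''$. Every $\varphi\in W$ has the following properties.
\begin{enumerate}
\item[(i)] It is supported on $\Omega$ and its values sum to zero, because $u_{xx'}u_{xx''}=0$.
\item[(ii)] If $d(z',x')\ne d(z',x'')$, then its sum over any sphere centred at $z'$ is zero. Indeed, the column $z'$ of $\Phi$ vanishes, hence so does the column $z'$ of $\Phi M=M\Phi$ for every distance matrix $M$.
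\item[(iii)] We have $A_{x'}\varphi\in W$. Indeed, for $z'\sim x'$, only vertices $z\sim x$ contribute to $(\Phi A)_{yz'}=\sum_{z\sim y}\Phi_{zz'}$.
\end{enumerate}
If $d(x',x'')>2$, then $\Omega$ is empty and $W=0$.

\emph{Case $d(x',x'')=2$.} Let $e\in\Omega$. We claim that there is a vertex $z'$ with $d(z',x')\ne d(z',x'')$, whose sphere of radius three meets $\Omega$ exactly in the vertices at distance two from $e$. The automorphism group is transitive on geodesic paths of length two. So, in terms of matrix units, we may assume $x'=0$, $e=E_{22}$ and $x''=E_{11}+E_{22}$. Then $\Omega$ lies in the upper left $2\times2$ corner $\xi$. Take $z'=E_{23}+E_{32}$. For $y'\in\xi$, the $3\times3$ determinant of $z'+y'$ is $y'_{11}=B(y',e)$. Hence $d(z',y')=3$ if and only if $B(y',e)\ne0$, which proves the claim.

By (i) and (ii), the function $(A_{x'}+I)\varphi$ vanishes at every $e\in\Omega$. By (iii) it is supported on $\Omega$, so it is zero. Now (A2) gives $\varphi=0$.

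\emph{Case $x'\sim x''$.} We first show that $A_{x'}$ acts on $W$ as a scalar. For Hermitian forms, $\Omega$ is empty. For bilinear forms, $\Omega$ consists of the other vertices in the row and the column of $x''$ in a grid. By (iii), $A_{x'}\varphi$ vanishes outside $\Omega$. So $\varphi(r)+\varphi(c)=0$ for every $r\in\Omega$ in that row and every $c\in\Omega$ in that column, and $\dim W\le1$. For $\VE_6(2)$, an eigenvalue of $A_{x'}$ on $W$ is an eigenvalue both of $\Delta$ and of the graph induced on $\Omega$. The latter has eigenvalues $621$, $111$, $-9$, $-1$, so only $-9$ can occur.

Suppose $W\ne0$ and call the scalar $\theta$. By (A2), $\theta\ne-1$. Let $y\sim x$ and $e\in\Omega$. The first case, with $x$ and $y$ exchanged, gives $u_{ye}u_{xx'}u_{yy'}=0$ whenever $d(e,y')=2$. Therefore
$$0=u_{ye}\sum_{y'\in\Omega}\Phi_{yy'}=u_{ye}\Bigl(\Phi_{ye}+\sum_{y'\sim e}\Phi_{yy'}\Bigr)=(1+\theta)\,u_{ye}\Phi_{ye}.$$
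Thus $\Phi_{ye}^*\Phi_{ye}=u_{xx''}u_{ye}\Phi_{ye}=0$, and $W=0$ after all.
\end{proof}

\subsection{Using large cliques}

For the remaining graphs, we return to Proposition~\ref{P.cliques}.

\begin{lem}\label{L.fourier}
Suppose that, for every character $\chi$ of $V$, no non-zero element of $\ran(A_0-\theta)$ vanishes on $S\cap\ker\chi$. Then every $f\in\Uc_\theta$ is symmetric.
\end{lem}
\begin{proof}
The space $\Uc_\theta$ is stable under exchanging the two variables and under translating both simultaneously. If it contains a non-symmetric function, then it contains a non-zero antisymmetric eigenfunction of the translations. Such a function has the form $f(x,x+s)=\chi(x)\varphi(s)$ with $\varphi\in\ran(A_0-\theta)$. Antisymmetry means $\chi(s)\varphi(s)=-\varphi(s)$. So $\varphi$ vanishes on $S\cap\ker\chi$, a contradiction.
\end{proof}

\begin{prop}\label{P.latin}
For $n\ge3$, the graph $\Bil_2(2,n)$ has no quantum symmetry.
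\end{prop}
\begin{proof}
The local graph is a grid, and $\ran(A_0+2I)$ consists of the functions $\varphi(a\otimes b)=g(a)+h(b)$. Write $\chi(a\otimes b)=(-1)^{\omega(a,b)}$ with $\omega$ bilinear. Suppose that $g(a)+h(b)=0$ whenever $\omega(a,b)=0$. As $n\ge3$, any two vectors $a$ are orthogonal to a common $b\ne0$, so $g$ is constant. Every $b$ is orthogonal to some $a\ne0$, so $\varphi=0$.

The cliques of size $2^n$ are the cosets of the three subspaces $a\otimes\F_2^n$, and they satisfy $f_K\in\Uc_{-2}$. By Lemma~\ref{L.fourier} and Proposition~\ref{P.cliques}, every quantum automorphism acts on them. The three subspaces are pairwise complementary, so distinct cosets are parallel exactly when they are disjoint. Now apply Proposition~\ref{P.parallel} with $\Fc=\Dc$.
\end{proof}

\begin{prop}\label{P.alt}
For $n\ge5$, the graph $\Alt_2(n)$ has no quantum symmetry.
\end{prop}
\begin{proof}
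Put $Y=\F_2^n$ and identify $S$ with the set of $2$-dimensional subspaces of $Y$. Characters of $V=\Lambda^2Y$ correspond to alternating forms $\omega$ on $Y$, through $\chi(a\wedge b)=(-1)^{\omega(a,b)}$. We write $\rad\chi$ for the radical of $\omega$. For $a\in Y\setminus\{0\}$, let $D_a:=a\wedge Y$.

\emph{Step 1: cliques.} The matrix $A_0+3I$ is the Gram matrix of the sets $s\setminus\{0\}$, $s\in S$. So its range consists of the functions $\varphi(s)=\sum_{0\ne a\in s}g(a)$. Suppose $\varphi$ vanishes on all $s$ that are isotropic for $\omega$. As $n\ge5$, every $a$ lies in a totally isotropic subspace of dimension three. The incidence matrix of the Fano plane is invertible over $\C$, so $g=0$.

Pairwise intersecting members of $S$ either share a non-zero vector or lie in a $3$-dimensional subspace, which contains only seven of them. Hence the cliques of size $2^{n-1}$ are the cosets of the $D_a$. They satisfy $f_K\in\Uc_{-3}$. By Lemma~\ref{L.fourier} and Proposition~\ref{P.cliques}, $u$ acts on them by a magic unitary $v$.

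\emph{Step 2: directions.} For $K=x+D_a$ and $L=x+c+D_b$, we have
$$(NAN^t)_{KL}=|D_a\cap D_b|\cdot|S\cap(c+D_a+D_b)|.$$
Consider the image of $c$ in $\Lambda^2(Y/\langle a,b\rangle)$. According to whether it is zero, non-zero and decomposable, or indecomposable, this number is
\begin{align*}
&2^{n-1}(2^{n-1}-1),&&2^{n-1}\cdot4,&&0&&\text{if }a=b,\\
&2\,(3\cdot2^{n-1}-5),&&2\cdot16,&&0&&\text{if }a\ne b.
\end{align*}
The value $2^{n+1}$ occurs only once in this list, and the corresponding relation generates parallelism. So Lemma~\ref{L.quot} gives a magic unitary $w$ indexed by $Y\setminus\{0\}$.

Let $M_a$ be the matrix of the relation $x-y\in D_a$. The $(x,x')$ entries of $w_{aa'}M_au$ and of $w_{aa'}uM_{a'}$ are both equal to $v_{x+D_a,\,x'+D_{a'}}$. Moreover, $M_a\chi=2^{n-1}\chi$ if $a\in\rad\chi$, and $M_a\chi=0$ otherwise. Hence
\begin{equation}\label{eq.rad}
w_{aa'}\hat u_{\psi\chi}=0\quad\text{if exactly one of }a\in\rad\psi,\ a'\in\rad\chi\text{ holds}.
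\end{equation}

\emph{Step 3: the entries of $w$ commute.} Consider the map $e_a\mapsto\sum_{K}1_K\otimes1_K$, where $K$ runs over the cosets of $D_a$. It is composed of incidence maps and the map $e_K\mapsto e_K\otimes e_K$, so it intertwines $w$ and $u\otimes u$. Contract three copies of it along the non-crossing pairing $\{1,6\},\{2,3\},\{4,5\}$. We obtain the $w$-invariant functional
$$e_a\otimes e_b\otimes e_c\mapsto\Tr(M_aM_bM_c)=2^{3(n-1)}\,2^{\binom{n-r}2},\qquad r=\dim\langle a,b,c\rangle.$$
On triples of distinct vectors, it takes two different values, according to whether $a+b+c=0$. All partitions of three points are non-crossing. After subtracting a combination of them and rescaling, we are left with the indicator function of $a+b+c=0$. Rotating one leg, we get
$$\sum_{a+b=c}w_{aa'}w_{bb'}=w_{c,\,a'+b'}\qquad\text{for }a'\ne b'.$$
Let $a+b+c=0=a'+b'+c'$, and put $P_1=w_{aa'}$, $P_2=w_{bb'}$, $P_3=w_{cc'}$. Multiplying by $P_1$ from the left, or by $P_2$ from the right, gives $P_1P_2=P_1P_3$ and $P_1P_2=P_3P_2$. The same holds for every ordering of the indices, so
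$$P_1P_2=P_1P_3=P_2P_3=P_2P_1.$$
Thus the entries of $w$ commute, and each character of the algebra they generate sends $w$ to an additive permutation. Hence the projections $w_h:=\prod_aw_{a,ha}$, $h\in\GL(Y)$, sum to $1$.

\emph{Step 4: conclusion.} Call $\chi$ \emph{minimal} if its form has rank two. Minimal characters correspond to the $2$-dimensional subspaces of $Y^*$, are determined by their radicals, and generate the dual group. For such $\chi$, equation~\eqref{eq.rad} gives $w_h\hat u_{\psi\chi}=0$ unless $\psi=\chi\circ h$. Therefore
$$U_\chi(x)=Z_\chi(x)U_\chi(0),\qquad Z_\chi(x):=\sum_h\chi(hx)\,w_h.$$
The elements $Z_\chi(x)$ are unitary and multiplicative in $\chi$.

Let $\chi_1,\chi_2$ be minimal characters whose subspaces meet in dimension one. Then $\chi_1\chi_2$ is minimal as well. From $U_{\chi_1}(x)U_{\chi_2}(x)=U_{\chi_1\chi_2}(x)$, we find that $U_{\chi_1}(0)$ commutes with $Z_{\chi_2}(x)$. Fix $\chi_1$. Every one-dimensional subspace of $Y^*$ is the intersection of the subspaces of two such $\chi_2$, so the characters $\chi_2\circ h$ determine $h$. Hence the elements $Z_{\chi_2}(x)$ generate the algebra spanned by the $w_h$, and $U_{\chi_1}(0)$ commutes with all $w_h$. So $\Ac$ is generated by the commuting elements $w_h$ and $U_\chi(0)$.
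\end{proof}

\section{Binary codes and the anticommutative twist}\label{sec.twist}

We identify words in $\F_2^k$ with subsets of $\{1,\dots,k\}$. The characters of $\F_2^k/C$ are $x\mapsto(-1)^{|J\cap x|}$ with $J\in C^\perp$. Coordinates $i\ne j$ agree on $C$ exactly when $\{i,j\}\in C^\perp$.

\begin{lem}\label{L.disjoint}
Let $C$ be a binary linear code of minimum distance at least five with $\{i,j\}\in C^\perp$. Then its coset graph has quantum symmetry. So do the halved, folded and folded halved cubes of diameter at least three.
\end{lem}
\begin{proof}
We use the automorphisms from \cite{Sch20b}. For $\epsilon\in\F_2$, let $\sigma_\epsilon$ add $\{i,j\}$ to the words with $x_i+x_j=\epsilon$ and fix all others. Then $\sigma_1$ exchanges the two coordinates, and $\sigma_0$ is $\sigma_1$ followed by a translation. They induce non-trivial automorphisms of each of the graphs in question. Their supports are disjoint, because $x_i+x_j$ is well defined on the vertices. Now use Proposition~\ref{P.disjoint}.
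\end{proof}

\subsection{Lifting to the cube}

Let $C$ have minimum distance at least five. Let $u$ be a quantum automorphism of its coset graph, acting on a Hilbert space $\Hc$. We write $\bar x$ for the coset of $x\in\F_2^k$.

\begin{lem}\label{L.lift}
There are a quantum automorphism $\tilde u$ of the $k$-cube on a Hilbert space $\tilde\Hc$ and an isometry $\iota\colon\Hc\to\tilde\Hc$ such that
$$\tilde U_J(x)\,\iota=\iota\,U_J(\bar x)\qquad\text{for all }J\in C^\perp,\ x\in\F_2^k.$$
\end{lem}
\begin{proof}
For $x\in\F_2^k$, put $\Hc_x:=\bigoplus_{x'\in\F_2^k}u_{\bar x\bar x'}\Hc$. For $x\sim y$, define $T_{yx}\colon\Hc_x\to\Hc_y$ to have the $(y',x')$ block $u_{\bar y\bar y'}u_{\bar x\bar x'}$ if $y'\sim x'$, and zero otherwise. Then $T_{yx}^*=T_{xy}$.

Let $x\sim y\sim z$. The $(z',x')$ block of $T_{zy}T_{yx}$ vanishes unless $d(x',z')\in\{0,2\}$. In that case the common neighbours of $x',z'$ correspond bijectively to those of $\bar x',\bar z'$, because $C$ has no non-zero word of weight at most four. So the block equals
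$$\sum_{\bar y'}u_{\bar z\bar z'}u_{\bar y\bar y'}u_{\bar x\bar x'}=u_{\bar z\bar z'}u_{\bar x\bar x'}.$$
For $z=x$, this shows that $T_{yx}$ is unitary. For $z\ne x$, it shows that $T_{zy}T_{yx}$ does not depend on $y$. Every closed walk in the cube can be contracted across squares. Hence the maps $T_{yx}$ identify all $\Hc_x$ with a single space $\tilde\Hc$.

Let $\tilde u_{xx'}$ be the projection onto the summand $x'$ of $\Hc_x$. The rows of $\tilde u$ sum to $1$. On $\Hc_x$, the operator $\sum_{y\sim x}\tilde u_{yy'}$ has non-zero blocks only for $x',x''\sim y'$, and these are
$$\sum_{\bar y\sim\bar x}u_{\bar x\bar x''}u_{\bar y\bar y'}u_{\bar x\bar x'}=u_{\bar x\bar x''}u_{\bar x\bar x'}=\delta_{x'x''}u_{\bar x\bar x'}.$$
So it equals $\sum_{x'\sim y'}\tilde u_{xx'}$, which says that $\tilde u$ commutes with the adjacency matrix of the cube. The all-one matrix is a polynomial in this adjacency matrix, so the columns of $\tilde u$ also sum to $1$.

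Finally, the isometries $\iota_x\colon\Hc\to\Hc_x$, $\eta\mapsto|C|^{-1/2}(u_{\bar x\bar x'}\eta)_{x'}$, satisfy $T_{yx}\iota_x=\iota_y$. They define $\iota$, and the stated formula is read off on $\Hc_x$.
\end{proof}

\subsection{Undoing the twist}

\begin{thm}[\cite{BBC07}, see also \cite{Gro21}]\label{T.cube}
For a quantum automorphism $\tilde u$ of the $k$-cube, we have $\tilde U_{\{j\}}(x)=\sum_i(-1)^{x_i}a_{ij}$, where $(a_{ij})$ is an orthogonal matrix with self-adjoint entries. Distinct entries in the same row or column anticommute, and all other pairs of entries commute.
\end{thm}

These are the relations of $O_k^{-1}$, which is a cocycle twist of the orthogonal group \cite{BBC07}. The twist exchanges permanents and determinants, cf.\ \cite{Gro21}. We use it in an explicit form.

\begin{prop}\label{P.bincodes}
Let $C$ be a binary linear code of minimum distance at least five such that $C^\perp$ has no word of weight two. Then its coset graph has no quantum symmetry.
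\end{prop}
\begin{proof}
Take $\tilde u$ from Lemma~\ref{L.lift}. It preserves the eigenspaces of the cube, which are spanned by the characters of a fixed weight. Multiplying out $\tilde U_J(x)=\prod_{j\in J}\tilde U_{\{j\}}(x)$ therefore gives
$$\tilde U_J(x)=\sum_{|I|=|J|}(-1)^{|I\cap x|}\per a_{IJ},$$
where $a_{IJ}$ is the submatrix with rows $I$ and columns $J$. For $J\in C^\perp$, the operator $\tilde U_J(x)\iota$ depends only on $\bar x$. So $\iota\Hc$ lies in the joint kernel of the operators
$$\per a_{IJ},\qquad J\in C^\perp,\quad I\notin C^\perp.$$
We have $a_{ij}a_{i'j'}=(-1)^{\delta_{ii'}+\delta_{jj'}}a_{i'j'}a_{ij}$. Hence each permanent commutes or anticommutes with each $a_{ij}$, and the joint kernel is invariant under all $a_{ij}$. Restricting to it, we may assume that these permanents vanish.

Let $\gamma_1,\dots,\gamma_k$ be anticommuting self-adjoint unitaries and put
$$g_{ij}:=\gamma_i\otimes a_{ij}\otimes\gamma_j.$$
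These elements are self-adjoint, commute, and form an orthogonal matrix. Also $\det g_{IJ}=\gamma_I\otimes\per a_{IJ}\otimes\gamma_J$, where $\gamma_I$ and $\gamma_J$ are the ordered products. So every character of the algebra generated by the $g_{ij}$ sends $(g_{ij})$ into the group
$$G:=\{g\in O_k\mid\Lambda g\text{ preserves }\operatorname{span}\{e_J\mid J\in C^\perp\}\subseteq\Lambda\R^k\}.$$
Here $(e_J)$ is the standard basis of the exterior algebra.

We claim that $G$ consists of signed permutation matrices. It contains the coordinate reflections. Let $\nu$ be a column of an element of $G$. By conjugation, $G$ contains the reflection $r$ along $\nu$, and
$$(\Lambda r)\,e_J=e_J-2\,\nu\wedge(\nu\mathbin{\lrcorner}e_J).$$
Suppose $\nu_i\nu_j\ne0$ for some $i\ne j$. Since $\{i,j\}\notin C$, some $J\in C^\perp$ contains exactly one of $i,j$. The coefficient of $e_{J+\{i,j\}}$ in $(\Lambda r)e_J$ is $\pm2\nu_i\nu_j\ne0$. So $J+\{i,j\}\in C^\perp$ and $\{i,j\}\in C^\perp$, contrary to the assumption. This proves the claim.

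Consequently, distinct entries in a row or column of $(g_{ij})$ have product zero, and the same holds for $(a_{ij})$. So all $a_{ij}$ commute. By Lemma~\ref{L.lift}, all $U_J(\bar x)$ commute, and $\Ac$ is commutative.
\end{proof}

\section{The classification and concluding remarks}\label{sec.concl}

\begin{proof}[Proof of Theorem~\ref{T.codes}]
Combine Corollary~\ref{C.codes}, Lemma~\ref{L.disjoint} and Proposition~\ref{P.bincodes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.forms}]
The graphs $\VO^\pm_{2m}(2)$ have quantum symmetry by \cite{SY25}. They include $\Bil_2(2,2)$, $\Alt_2(4)$ and $\Her_2(2)$. All other graphs in the statement are covered by Corollary~\ref{C.large} and Propositions \ref{P.diam3}, \ref{P.latin} and~\ref{P.alt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.affine}]
We go through the list in Theorem~\ref{T.vB}. A primitive Hamming graph has $q\ge3$, so item~(1) is settled by \cite{Sch20a} and Lemma~\ref{L.disjoint}. Affine polar graphs have diameter two, so by Theorem~\ref{T.forms} no graph of item~(2) has quantum symmetry.

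The codes in item~(3) have minimum distances $6$, $7$, $6$, and their duals have minimum distances $6$, $8$, $8$. By Theorem~\ref{T.codes}, their coset graphs have no quantum symmetry. Each of the two distance-two graphs has diameter at least three, so its adjacency algebra has dimension at least four. This algebra is contained in the four-dimensional adjacency algebra of the corresponding coset graph. The two algebras are thus equal, and the two graphs have the same quantum automorphisms.
\end{proof}

\begin{rem}[On the assumptions]
Theorem~\ref{T.affine} relies, through Theorem~\ref{T.vB}, on the classification of finite simple groups. Theorems \ref{T.codes} and~\ref{T.forms} do not. Neither assumption in Theorem~\ref{T.codes} can simply be dropped. A zero coordinate gives a Cartesian factor $K_q$, and hence quantum symmetry for $q\ge4$. The graph $\VO_6^+(2)$ has quantum symmetry and is the coset graph of a binary code of minimum distance three, whose dual has non-zero weights $16$ and $20$.
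\end{rem}

\begin{rem}[On diameter two]
We do not obtain a full classification in diameter two, that is, for affine rank three graphs. Our results cover $\VO^\pm_{2m}(q)$, $\Bil_q(2,n)$ and $\Alt_q(5)$, and $\VD_5(q)$ for $q\ge3$. Lemma~\ref{L.cap} also shows that the graphs defined by the Suzuki--Tits ovoids have no quantum symmetry, since a plane meets an ovoid in at most $q+1$ points. The graph $\VD_5(2)$, the one-dimensional affine families, and the finitely many exceptional rank three graphs are not treated here. Neither are the distance-transitive graphs of almost simple type.
\end{rem}

\end{document}
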